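\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\teta}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\bhat}{\widehat{b}}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}~~}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the uniform temperature bounds\\
 for the Penrose-Fife model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of the theorems of Schimperna, Segatti and Zelik
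 on the uniform positivity and boundedness of the temperature in the
 Penrose-Fife system with no-flux conditions. Both bounds are deduced
 from one damped differential inequality for the $L^3$-norm of a
 truncation of the temperature. The argument applies directly to
 finite-energy solutions and needs no Moser iteration. It also yields the
 upper bound for initial temperatures in the critical space $L^3$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B40, 35B45, 35K67, 80A22.

\section{Introduction}

The phase-field model of Penrose and Fife \cite{PF} describes a two-phase
material by means of its absolute temperature $\teta$ and of an order
parameter $\chi$. The heat flux is the gradient of $1/\teta$, so that the
energy balance is the very fast diffusion equation
\begin{equation}\label{intro-heat}
  \teta_t+\Delta\teta^{-1}=-\chi_t .
\end{equation}
The order parameter obeys an equation of Allen-Cahn type
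({\sl non-conserved}\/ model) or of Cahn-Hilliard type ({\sl conserved}\/
model). Since the diffusivity $\teta^{-2}$ is singular at $0$ and
degenerates at infinity, the regularity theory depends on keeping $\teta$
away from both extremes; see, e.g., \cite{PW}, where such bounds are
taken as a hypothesis.

For no-flux boundary conditions, the bounds were obtained by Schimperna,
Segatti and Zelik \cite[Theorems~2.4 and~2.7]{SSZ}. They proved that, at
positive times and uniformly up to $t=\infty$, the temperature is bounded
away from $0$ if the initial energy is finite, and is bounded from above
if moreover $\teta_0\in L^{3+\varepsilon}(\Omega)$. Their proof uses an
approximation of the initial datum, a logarithmic Poincar\'e inequality,
local and global $L^{3+\varepsilon}$-estimates, and two Moser iterations
in mixed space-time norms. Moser's method is also the tool in the
extensions to dynamic boundary conditions \cite{SSZ2,MRSS} and in the
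study of weighted ultrafast diffusion in \cite{IPS}. The exponent $3$ is
critical for \eqref{intro-heat} in three dimensions (cf.~\cite{BV,Va}),
and the case $\teta_0\in L^3(\Omega)$ is left open in
\cite[Remark~2.8]{SSZ} and in \cite{MRSS}.

The purpose of this note is to prove both theorems by a single, more
elementary, argument. Let $y$ be either $(\teta-k)^+$ or $(k-\teta)^+$,
and suppose that $S=\{y>0\}$ fills at most half of $\Omega$. In both cases
the diffusivity on $S$ is at least $(k+y)^{-2}$. Testing
\eqref{intro-heat} by $\pm y^2$ and using Sobolev's inequality once, we
find
\begin{equation}\label{intro-ode}
  \ddt\|y\|_{L^3(\Omega)}+\frac{\kappa}{m^2}\,\|y\|_{L^3(\Omega)}
   \le\|\chi_t\|_{L^3(S)},\qquad m:=\|k+y\|_{L^3(S)} .
\end{equation}
When $m$ is small the damping is strong, and $\|y\|_{L^3(\Omega)}$ quickly
becomes much smaller than $m$. This makes $m$ smaller still at a nearby
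level, and a short induction shows that it vanishes at a finite level
after a finite time. All that remains is to find one level at which $m$ is
small. For the lower bound this is immediate from the energy. For the
upper bound it follows again from \eqref{intro-ode}, and only
$\teta_0\in L^3(\Omega)$ is needed. No interpolation in space-time norms
occurs, and the whole half-line in time is treated at once.

Let us indicate what is borrowed. The induction on levels is the method of
De~Giorgi and Stampacchia \cite{DG,St}. The use of Sobolev's inequality at
the critical exponent is a truncated form of the extinction estimate of
B\'enilan and Crandall \cite{BC} (see also \cite{Va}). A common lemma for
the upper and the lower bound, there of Moser type, is used in \cite{BF}
for one-dimensional thermoelasticity. The preliminary estimates of
Subsection~\ref{sec:prel} are those of \cite{SSZ}, which we derive anew by
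difference quotients as in the theory of gradient flows \cite{Br}. The
final bounds on $\chi$ follow the usual pattern of \cite{MZ,SSZ}. What we
believe to be new is inequality \eqref{intro-ode} as the source of both
bounds, together with the critical case for this system.

Section~\ref{sec:main} contains the assumptions and the statements, and
Section~\ref{sec:proofs} the proofs.

\section{Main results}\label{sec:main}

We adopt the setting of \cite{SSZ}. Thus $\Omega\subset\RR^d$,
$d\in\{2,3\}$, is a smooth bounded domain with $|\Omega|=1$. We put
$H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and $V:=H^1(\Omega)$. We write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$, $\duav{\cdot,\cdot}$ for the duality between $V'$ and $V$,
and $z_\Omega:=\duav{z,1}$. The operator $A:V\to V'$ is defined by
$\duav{Az,\varphi}:=\io\nabla z\cdot\nabla\varphi$.

Let $I\ni0$ be an open interval, bounded or not, and let
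\begin{equation}\label{hpb}
  b\in C^{0,1}_{\rm loc}(I),\quad b(0)=0,\quad b'\ge0,\quad
  \lim_{r\to\partial I}b(r)\operatorname{sign}r
   =\lim_{r\to\partial I}b'(r)=+\infty .
\end{equation}
The primitive $\bhat(r):=\int_0^rb$ is extended to a convex lower
semicontinuous function on $\RR$, equal to $+\infty$ outside
$\overline I$. For $z\in V$ we set $J(z):=-\io\log(-z)$ if $z<0$ a.e.\ and
the logarithm is summable, and $J(z):=+\infty$ otherwise. We denote by
$\partial J$ the subdifferential of $J$ from $V$ to $V'$, and by $J^*$
the conjugate functional on $V'$. The heat equation is written as
\begin{equation}\label{heat}
  \teta_t+Au=-\chi_t\quad\text{in }V',\qquad \teta\in\partial J(u),
\end{equation}
where the inclusion is the relaxed form of $\teta=-1/u$ (cf.~\cite{DK}).
The {\sl non-conserved}\/ model couples \eqref{heat} with
\begin{equation}\label{AC}
  \chi_t+A\chi+b(\chi)-\chi=u,
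\end{equation}
and the {\sl conserved}\/ model couples it with
\begin{equation}\label{CH}
  \chi_t+Aw=0,\qquad w=A\chi+b(\chi)-\chi-u .
\end{equation}
The energy is
\[
  \calE(\teta,\chi):=\duav{\teta,1}+J^*(\teta)
   +\io\Big(\chi+\frac12|\nabla\chi|^2+\bhat(\chi)-\frac12\chi^2\Big),
\]
and we assume that the initial data satisfy
\begin{equation}\label{hpdata}
  \teta_0\in V',\qquad\chi_0\in V,\qquad
  \EE_0:=\calE(\teta_0,\chi_0)<+\infty .
\end{equation}

\begin{definition}\label{def:sol}
 A {\sl $V'$-solution}\/ is a triplet $(\teta,u,\chi)$ such that, for
 every $T>0$,
 \begin{gather*}
   \teta\in H^1(0,T;V'),\qquad u\in L^2(0,T;V),\\
   \chi\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\qquad
   b(\chi)\in L^2(0,T;H),
 \end{gather*}
 with $\chi\in H^1(0,T;H)$ in the non-conserved case, and
 $\chi\in H^1(0,T;V')$, $w\in L^2(0,T;V)$ in the conserved case. It
 satisfies \eqref{heat} and \eqref{AC}, respectively \eqref{CH}, for
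 a.e.~$t>0$, and $\teta(0)=\teta_0$, $\chi(0)=\chi_0$.
\end{definition}

Existence and uniqueness in this class are the subject of
\cite[Theorem~2.3]{SSZ}. We use neither, since we estimate an arbitrary
$V'$-solution. Below, $Q(\cdots)$ is a function, nondecreasing in each
argument, which depends only on $\Omega$ and $b$. The first result
contains the lower bound for the temperature.

\begin{theorem}\label{thm:lower}
 Assume \eqref{hpb} and \eqref{hpdata}, and let $\tau>0$. Every
 $V'$-solution of either model satisfies
 \begin{equation}\label{bd-u}
   \|u\|_{L^\infty((\tau,\infty)\times\Omega)}
   +\|u\|_{L^\infty(\tau,\infty;V)}
   +\|\chi\|_{L^\infty(\tau,\infty;H^2(\Omega))}\le Q(\EE_0,\tau^{-1}).
 \end{equation}
 In the non-conserved case, we have the separation property
 \begin{equation}\label{bd-sep}
   \|b(\chi)\|_{L^\infty((\tau,\infty)\times\Omega)}\le Q(\EE_0,\tau^{-1}).
 \end{equation}
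 In the conserved case, let $\mu:=(\chi_0)_\Omega$ and let $\delta>0$ be
 such that $\mu\pm\delta\in I$. Then
 \begin{equation}\label{bd-b}
   \|b(\chi)\|_{L^\infty(\tau,\infty;H)}
   \le Q(\EE_0,\tau^{-1},\delta^{-1})+\max_\pm|b(\mu\pm\delta)| .
 \end{equation}
\end{theorem}

\begin{remark}
 In the conserved case $\chi(t)$ has mean $\mu$ and takes values in $I$,
 so $\mu\in I$ whenever a solution exists. The dependence of \eqref{bd-b}
 on $\mu$ is not displayed in \cite{SSZ}. If $\bhat$ blows up at every
 finite endpoint of $I$ (for instance, if $I=\RR$), it can indeed be
 omitted: Jensen's inequality and \eqref{energy} below give
 $\bhat(\mu)\le Q(\EE_0)$, which confines $\mu$ to a compact subset
 of~$I$. Otherwise, as for the logarithmic potential, it cannot be
 omitted. The stationary solutions $\teta\equiv1$, $\chi\equiv\mu$ have
 bounded energy as $\mu$ tends to a finite endpoint where $\bhat$ is
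 finite, whereas $|b(\mu)|\to\infty$.
\end{remark}

The second result is the upper bound.

\begin{theorem}\label{thm:upper}
 Assume \eqref{hpb}, \eqref{hpdata} and $\teta_0\in L^3(\Omega)$, and let
 $\tau>0$. For every $V'$-solution of either model, $\teta=-1/u$ almost
 everywhere and $\teta$ is bounded in $(\tau,\infty)\times\Omega$. More
 precisely, there is $\eta_0>0$, depending only on $\Omega$, $b$, $\tau$
 and an upper bound for $\EE_0$, such that
 \begin{equation}\label{bd-crit}
   \|(\teta_0-K)^+\|_3\le\eta_0\quad\Longrightarrow\quad
   \|\teta\|_{L^\infty((\tau,\infty)\times\Omega)}\le Q(\EE_0,\tau^{-1},K).
 \end{equation}
 In particular, if $\teta_0\in L^{3+\varepsilon}(\Omega)$ for some
 $\varepsilon>0$, then
 \begin{equation}\label{bd-teta}
   \|\teta\|_{L^\infty((\tau,\infty)\times\Omega)}
   \le Q\big(\EE_0,\tau^{-1},\varepsilon^{-1},\|\teta_0\|_{3+\varepsilon}\big).
 \end{equation}
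\end{theorem}

Theorems~2.4 and~2.7 of \cite{SSZ} are obtained by taking $\tau=1$.

\section{Proofs}\label{sec:proofs}

The two models are treated together. We fix $\tau\in(0,1)$. Since $\tau$
is arbitrary, it suffices to prove the bounds on $(3\tau,\infty)$. The
positive constants $c,\kappa$ depend only on $\Omega$ and $b$, while $Q$
may also depend on $\tau$ and on an upper bound for $\EE_0$. Their values
may change from line to line.

Besides the Sobolev and Poincar\'e inequalities and $H^2$-regularity for
the Neumann Laplacian, we rely on the following {\sl chain rule}\/
\cite[Lemme~3.3, p.~73]{Br}. Let $\Phi$ be a proper, convex, lower
semicontinuous functional on a Hilbert space $\calH$. Let
$z\in H^1(0,T;\calH)$ and $g\in L^2(0,T;\calH')$ satisfy
$g(t)\in\partial\Phi(z(t))$ for a.e.~$t$. Then $\Phi(z)$ is absolutely
continuous on $[0,T]$, and its derivative is the pairing of $g$
with~$z_t$.

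\subsection{Preliminary estimates}\label{sec:prel}

We first describe the inclusion in \eqref{heat}. The next lemma is an
elementary case of the theory in \cite{Br2}.

\begin{lemma}\label{lem:sing}
 Let $\teta\in\partial J(u)$ and $\teta_r:=-1/u$. Then
 $\teta=\teta_r+\sigma$, where $\sigma\in V'$ and, for $\varphi\in V$,
 \begin{equation}\label{sigma}
   \duav{\sigma,\varphi}\ge0\ \text{ if }\varphi\ge0,\qquad
   \duav{\sigma,\varphi}=0\ \text{ if }\varphi/u\in L^\infty(\Omega).
 \end{equation}
 Moreover,
 $\duav{\teta,1}+J^*(\teta)=\duav{\sigma,1}+\io(\teta_r-1-\log\teta_r)$.
\end{lemma}

\begin{proof}
In the inequality $\duav{\teta,z-u}\le J(z)-J(u)$ take $z=u-s\varphi$,
with $\varphi\ge0$ and $s>0$. This gives
$\duav{\teta,\varphi}\ge s^{-1}\io\log(1+s\teta_r\varphi)$, whence
$\duav{\teta,\varphi}\ge\io\teta_r\varphi$ by Fatou's lemma. Thus
$\teta_r\in V'\cap L^1(\Omega)$ and $\sigma\ge0$. The choice $z=\lambda u$
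gives $(\lambda-1)\duav{\teta,u}\le-\log\lambda$ for all $\lambda>0$, so
that $\duav{\teta,u}=-1$. Hence $\duav{\sigma,|u|}=0$, and positivity
implies the second property in \eqref{sigma}. Finally,
$J^*(\teta)=\duav{\teta,u}-J(u)=-1-\io\log\teta_r$.
\end{proof}

\step{Energy estimate}%
For $z\in V'$ with $z_\Omega=0$, let $\|z\|_*^2:=\duav{z,A^{-1}z}$. This
norm is equivalent to that of $V'$, and $\|z\|^2\le\|z\|_*\|\nabla z\|$ if
$z\in V$. Let $\|\cdot\|_X$ stand for $\|\cdot\|$ in the non-conserved
case and for $\|\cdot\|_*$ in the conserved case. Put $e:=\teta+\chi$, so
that $e_t=-Au$ and $e_\Omega$ is constant, and set
\[
  D:=\|e_t\|_*^2+\|\chi_t\|_X^2=\|\nabla u\|^2+\|\chi_t\|_X^2 .
\]
Notice that $\|\chi_t\|_X=\|\nabla w\|$ in the conserved case.

By \eqref{hpb}, $\bhat(r)\ge r^2-c$. Hence the convex functional
$\Psi(z):=\io(\frac12|\nabla z|^2+\bhat(z))$, extended by $+\infty$
outside $V$, is lower semicontinuous on $H$ and on $V'$. A subgradient of
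$\Psi$ at $\chi$ is
\begin{equation}\label{xi}
  \xi:=A\chi+b(\chi)=
  \begin{cases}u+\chi-\chi_t\in L^2(0,T;H)&\text{(non-conserved case)},\\
   u+\chi+w\in L^2(0,T;V)&\text{(conserved case)}.\end{cases}
\end{equation}
Since also $u\in\partial J^*(\teta)$, the chain rule yields
\[
  \ddt J^*(\teta)=-\|\nabla u\|^2-\duav{\chi_t,u},\qquad
  \ddt\Big(\Psi(\chi)-\frac12\|\chi\|^2\Big)=\duav{\chi_t,u}-\|\chi_t\|_X^2 .
\]
Adding, we get $\calE(\teta(t),\chi(t))+\int_0^tD=\EE_0$. In view of
Lemma~\ref{lem:sing}, for a.e.~$t>0$,
\begin{equation}\label{energy}
  \|\teta_r(t)\|_1+\|\log\teta_r(t)\|_1+\|\chi(t)\|_V
  +\|\bhat(\chi(t))\|_1+\int_0^\infty D\le Q(\EE_0).
\end{equation}

\step{Estimate of the time derivatives}%
For $h>0$ write $z^h:=(z(\cdot+h)-z)/h$, and put
$D_h:=\|e^h\|_*^2+\|\chi^h\|_X^2$. We test $e^h_t+Au^h=0$ by $A^{-1}e^h$.
We test the difference quotient of \eqref{AC} by $\chi^h$, or those of the
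two equations \eqref{CH} by $A^{-1}\chi^h$ and $\chi^h$, respectively. In
the sum the terms $(u^h,\chi^h)$ cancel, and we are left with
\[
  \frac12D_h'+\|\nabla\chi^h\|^2+\duav{\teta^h,u^h}+(b(\chi)^h,\chi^h)
  =\|\chi^h\|^2 .
\]
The last two terms on the left are nonnegative by monotonicity. Therefore,
in both models,
\[
  D_h'+\|\chi^h\|_V^2\le3\|\chi^h\|^2-\|\nabla\chi^h\|^2\le3D_h .
\]
Multiply by $\omega(t):=\min\{t,1\}$ and integrate. As
$\int_0^\infty D_h\le\int_0^\infty D$ by Jensen's inequality, letting
$h\to0$ gives, for a.e.~$t>0$,
\begin{equation}\label{second}
  \omega(t)D(t)+\int_0^\infty\omega\,\|\chi_t\|_V^2\le Q(\EE_0).
\end{equation}
We shall use two consequences of \eqref{energy} and \eqref{second}:
\begin{equation}\label{forcing}
  \int_\tau^\infty\|\chi_t\|_6^2\le Q,\qquad\int_0^1\|\chi_t\|_4\le Q .
\end{equation}
The first is Sobolev's inequality. The second follows from the
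Cauchy-Schwarz inequality, because $t^{-7/16}\in L^2(0,1)$ and
\[
  \|\chi_t\|_4\le\|\chi_t\|^{1/4}\|\chi_t\|_6^{3/4}
  \le c\|\chi_t\|_{V'}^{1/8}\|\chi_t\|_V^{7/8}
  \le c\,t^{-7/16}\big(\|\chi_t\|_{V'}+t^{1/2}\|\chi_t\|_V\big).
\]

\subsection{The truncation inequality}\label{sec:trunc}

Choose one of the two signs and, for $k>0$, define the time-dependent
quantities
\[
  y_k:=\big(\pm(\teta_r-k)\big)^+,\quad S_k:=\{y_k>0\},\quad
  Z_k:=\|y_k\|_3,\quad m_k:=\|k+y_k\|_{L^3(S_k)} .
\]
Clearly, $Z_k\le m_k\le k+Z_k$ and $|S_k|\le(m_k/k)^3$. We call $k$
{\sl admissible}\/ if $|S_k(t)|\le1/2$ for a.e.~$t>0$. Whenever the sign
$+$ is chosen, we assume $\teta_0\in L^3(\Omega)$ and set
$\rho(k):=\|(\teta_0-k)^+\|_3$.

\begin{lemma}\label{lem:key}
 Let $k$ be admissible. Then $Z_k\in L^\infty(0,T)$ for all $T>0$ and,
 with the convention $0/0=0$,
 \begin{equation}\label{ode}
   Z_k'+\frac{\kappa}{m_k^2}\,Z_k\le\|\chi_t\|_{L^3(S_k)}
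   \quad\text{in }\mathcal D'(0,\infty).
 \end{equation}
 For the sign $+$ we also have, for a.e.~$t>0$, $\sigma(t)=0$ and
 \begin{equation}\label{initial}
   Z_k(t)\le\rho(k)+\int_0^t\|\chi_t\|_{L^3(S_k)} .
 \end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ and put $f:=\|\chi_t\|_{L^3(S)}$, which belongs to
$L^1(0,T)$ by \eqref{forcing}. For $N>k$, let $y_N:=\min\{y,N\}$. We test
\eqref{heat} by $g_N:=\pm3y_N^2$. This is allowed, since $y_N$ and $g_N$
are Lipschitz functions of $u$ and hence lie in $L^2(0,T;V)$.

{\sl The diffusion term.} On $\{0<y<N\}$ we have $u=-1/(k\pm y)$, and
elsewhere $\nabla y_N=0$. Setting $W:=y_N^{3/2}/(k+y_N)$, we thus obtain
\[
  \nabla u\cdot\nabla g_N=\frac{6y_N|\nabla y_N|^2}{(k\pm y_N)^2}
  \ge\frac{6y_N|\nabla y_N|^2}{(k+y_N)^2}\ge\frac83|\nabla W|^2 .
\]
Since $W$ vanishes on at least half of $\Omega$,
$\|W\|_6\le c\|\nabla W\|$. By H\"older's inequality,
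\begin{equation}\label{diffusion}
  \|y_N\|_3^3=\int_SW^2(k+y_N)^2\le m^2\|W\|_6^2
  \le c\,m^2\io\nabla u\cdot\nabla g_N .
\end{equation}

{\sl The time derivative.} Let $G_N:\RR\to[0,\infty)$ be the convex
function with $G_N(k)=0$ and $G_N'(r)=\pm3\min\{(\pm(r-k))^+,N\}^2$. Then
$g_N=G_N'(\teta_r)$ and $y_N^3\le G_N(\teta_r)\le y^3$. Let
$\ell_N:=\sup G_N'$, which is $3N^2$ for the sign $+$ and $0$ for the
sign~$-$. Denoting by $G_N^*$ the conjugate of $G_N$, we define a convex
lower semicontinuous functional on $V'$ by
\[
  \Phi_N(\zeta):=\sup_{\varphi\in V}
   \Big\{\duav{\zeta,\varphi}-\io G_N^*(\varphi)\Big\}.
\]
Only functions $\varphi\le\ell_N$ contribute to the supremum. For them,
Young's inequality and $\sigma\ge0$ give
\[
  \duav{\teta,\varphi}-\io G_N^*(\varphi)
  \le\io G_N(\teta_r)+\ell_N\duav{\sigma,1}.
\]
Equality holds for $\varphi=g_N$. Indeed, $g_N-\ell_N$ is bounded and
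vanishes where $|u|<1/(k+N)$, so that $\duav{\sigma,g_N-\ell_N}=0$ by
\eqref{sigma}. Consequently, for a.e.~$t$,
\begin{equation}\label{YN}
  Y_N:=\Phi_N(\teta)=\io G_N(\teta_r)+\ell_N\duav{\sigma,1},\qquad
  g_N\in\partial\Phi_N(\teta).
\end{equation}
By the chain rule, $Y_N$ is absolutely continuous on $[0,T]$ and
\[
  Y_N'+\io\nabla u\cdot\nabla g_N=-(\chi_t,g_N)
  \le3f\|y_N\|_3^2\le3fY_N^{2/3}.
\]

{\sl Passage to the limit.} By \eqref{diffusion}, the function
$R_N:=(Y_N+1/N)^{1/3}$ satisfies
\begin{equation}\label{odeN}
  R_N'+\frac{\kappa}{m^2}\,\frac{\|y_N\|_3^3}{R_N^2}\le f .
\end{equation}
For the sign $-$, we have $y_N=y\le k$ and $Y_N=Z^3$. For the sign $+$,
Young's inequality gives $Y_N(0)\le\io G_N(\teta_0)\le\rho(k)^3$, whence
\[
  R_N(t)\le\big(\rho(k)^3+1/N\big)^{1/3}+\int_0^tf .
\]
As $\ell_N\to\infty$, this and \eqref{YN} force $\duav{\sigma,1}=0$, that
is, $\sigma=0$, and prove \eqref{initial}. For either sign, then, $R_N$ is
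bounded on $(0,T)$ uniformly in $N$ and converges to $Z$ almost
everywhere. Multiplying \eqref{odeN} by a nonnegative test function and
applying Fatou's lemma to the second term, we arrive at \eqref{ode}.
\end{proof}

Suppose now that $k$ is admissible and that $m_k\le M$, $|S_k|\le a$
almost everywhere in a subinterval of $(\tau,\infty)$, where $M>0$. There,
\eqref{ode} implies the linear inequality
$Z_k'+\kappa M^{-2}Z_k\le a^{1/6}\|\chi_t\|_6$. The function
$e^{-\kappa t/M^2}$ has norm $M/\sqrt{2\kappa}$ in $L^2(0,\infty)$. Hence,
by \eqref{forcing} and the Cauchy-Schwarz inequality, for a.e.~$s<t$ in
that subinterval,
\begin{equation}\label{decay}
  Z_k(t)\le Z_k(s)\,e^{-\kappa(t-s)/M^2}+QMa^{1/6}.
\end{equation}
This leads to a criterion for both pointwise bounds.

\begin{lemma}\label{lem:small}
 There is $\eta\in(0,1)$, depending only on $\Omega$, $b$, $\tau$ and an
 upper bound for $\EE_0$, with the following property. If $k$ is
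 admissible and
 \begin{equation}\label{small}
   m_k\le\eta\min\{1,k\}\quad\text{a.e.~in }(\tau,\infty),
 \end{equation}
 then, a.e.~in $(2\tau,\infty)\times\Omega$, we have $\teta_r\le3k/2$ for
 the sign $+$, and $\teta_r\ge k/2$ for the sign~$-$.
\end{lemma}

\begin{proof}
For $n\ge0$, set
\[
  k_n:=k\pm\frac k2(1-2^{-n}),\qquad t_n:=\tau(2-2^{-n}),\qquad
  M_n:=4^{-n}\eta\min\{1,k\}.
\]
Each $k_n$ is admissible, since $S_{k_n}\subset S_k$. We claim that
$m_{k_n}\le M_n$ a.e.~in $(t_n,\infty)$. For $n=0$ this is \eqref{small}.
If it holds for $n$, then $Z_{k_n}\le M_n$ and
$|S_{k_n}|^{1/6}\le(2M_n/k)^{1/2}$ in $(t_n,\infty)$. We apply
\eqref{decay} with $s\searrow t_n$ and use $e^{-x}\le1/x$. For
a.e.~$t>t_{n+1}$, we get
\[
  Z_{k_n}(t)\le QM_n\Big(2^nM_n^2+(M_n/k)^{1/2}\Big)
  \le Q\,\eta^{1/2}\,2^{-n}M_n .
\]
On $S_{k_{n+1}}$ we have $y_{k_n}=y_{k_{n+1}}+2^{-n-2}k$. Since
$k_{n+1}\le3k/2$, it follows that
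$k_{n+1}+y_{k_{n+1}}\le6\cdot2^ny_{k_n}$ there. Thus, for
a.e.~$t>t_{n+1}$,
\[
  m_{k_{n+1}}\le6\cdot2^nZ_{k_n}\le Q\,\eta^{1/2}M_n ,
\]
with $Q$ independent of $n$, $k$ and $\eta$. The claim follows if
$Q\eta^{1/2}\le1/4$. Finally, for a.e.~$t>2\tau$ and every $n$, we have
$Z_{k\pm k/2}(t)\le Z_{k_n}(t)\le M_n$, and $M_n\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\step{Bounds on $u$}%
Take the sign $-$ and $k<1$. By \eqref{energy}, $|S_k|\le Q/|\log k|$. We
choose $k$ so small that the right-hand side is at most $(\eta/2)^3$. Then
$k$ is admissible and, as $y_k\le k$,
\[
  m_k\le2k|S_k|^{1/3}\le\eta k .
\]
Lemma~\ref{lem:small} gives $|u|=1/\teta_r\le2/k$ in
$(2\tau,\infty)\times\Omega$. The gradient of $u$ is controlled by
\eqref{second}.

\step{Bounds on $\chi$}%
By \eqref{xi}, \eqref{energy}, \eqref{second} and Poincar\'e's inequality,
$\|\xi-\xi_\Omega\|\le Q$ for a.e.~$t>\tau$. Moreover,
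$A\chi=\xi-b(\chi)\in H$ has zero mean, and $(A\chi,b(\chi))\ge0$, as one
sees by replacing $b$ with its Lipschitz truncations. Hence
$\|A\chi\|^2\le(A\chi,\xi-\xi_\Omega)$. By elliptic regularity, setting
$\beta:=b(\chi)_\Omega=\xi_\Omega$,
\begin{equation}\label{H2}
  \|\chi\|_{H^2(\Omega)}+\|b(\chi)-\beta\|\le Q
  \quad\text{a.e.~in }(\tau,\infty).
\end{equation}
This completes the proof of \eqref{bd-u}.

In the conserved case, monotonicity and \eqref{H2} give, for every
$r\in I$,
\[
  0\le\big(b(\chi)-b(r),\chi-r\big)\le(\beta-b(r))(\mu-r)+Q .
\]
Taking $r=\mu\pm\delta$, we find
$b(\mu-\delta)-Q/\delta\le\beta\le b(\mu+\delta)+Q/\delta$. Together with
\eqref{H2}, this proves \eqref{bd-b}.

In the non-conserved case, \eqref{H2} and the bound on $u$ provide $L$,
with $0<L\le Q$, such that $|u|+|\chi|\le L$ in
$(2\tau,\infty)\times\Omega$. By \eqref{hpb}, there is $r>0$ in $I$ with
$b(r)=L+L/\tau$. Put $\psi(t):=r+(L/\tau)(3\tau-t)^+$. Then
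$\chi(2\tau)\le\psi(2\tau)$ and, for $t>2\tau$,
\[
  (\chi-\psi)_t+A(\chi-\psi)=u+\chi-b(\chi)-\psi'\le0
  \quad\text{on }\{\chi>\psi\}.
\]
Testing by $(\chi-\psi)^+$ shows that $\chi\le\psi$. Thus
$b(\chi)\le L+L/\tau$ for $t>3\tau$. The bound from below is symmetric,
and \eqref{bd-sep} follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Take the sign $+$. By \eqref{energy}, $|S_k|\le Q/k$, so every
sufficiently large $k\ge1$ is admissible. Lemma~\ref{lem:key} then shows
that $\teta=\teta_r=-1/u$, and therefore $m_k=\|\teta\|_{L^3(\{\teta>k\})}$.
In particular, $m_k$ is nonincreasing in $k$, and $m_{2k}\le2Z_k$.

Fix $T>1$ and let $M(k)$ be the essential supremum of $m_k$ over
$(\tau,T)$. It is finite for admissible $k$, by Lemma~\ref{lem:key}. For
a.e.~$t<1$, \eqref{initial} and \eqref{forcing} yield
\[
  Z_k(t)\le\rho(k)+\int_0^1\|\chi_t\|_4|S_k|^{1/12}\le\rho(k)+Qk^{-1/12}.
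\]
We extend this bound to later times by \eqref{decay}, with $s\in(\tau,1)$
and $a=Q/k$. This gives a constant $Q_1$, independent of $k$ and $T$, such
that
\begin{equation}\label{tail}
  Z_k\le\rho(k)+Q_1k^{-1/12}\big(1+M(k)\big)\quad\text{a.e.~in }(\tau,T).
\end{equation}

Let $\eta_0:=\eta/4$ and choose $K$ with $\rho(K)\le\eta_0$, which is
possible since $\teta_0\in L^3(\Omega)$. Replacing $K$ by $\max\{K,Q\}$
for a suitable $Q$, we may assume that $K\ge1$ is admissible and
$Q_1K^{-1/12}\le1/2$. From $m_K\le K+Z_K$ and \eqref{tail} we obtain
$M(K)\le K+1+M(K)/2$, that is, $M(K)\le2K+2$. A second application of
\eqref{tail} gives, for every $k\ge K$,
\[
  M(2k)\le\frac\eta2+2Q_1k^{-1/12}(2K+3).
\]
The right-hand side does not depend on $T$, and it is at most $\eta$ for
$k:=\max\{K,(4Q_1(2K+3)/\eta)^{12}\}$. Hence \eqref{small} holds at the
level $2k$, and Lemma~\ref{lem:small} shows that $\teta\le3k$ in
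$(2\tau,\infty)\times\Omega$. This proves \eqref{bd-crit}. Estimate
\eqref{bd-teta} follows, because
$\rho(K)^3\le K^{-\varepsilon}\|\teta_0\|_{3+\varepsilon}^{3+\varepsilon}$.
\qed

\end{document}
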